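\documentclass{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cons}{\mathbin{:}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Norm}{\textsc{Norm}}
\allowdisplaybreaks

\begin{document}

\title{Derivation Length as a Cost Model for Higher-Order Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
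\maketitle

\begin{abstract}
\noindent
Avanzini and Moser have shown that a first-order rewrite system of
polynomial runtime complexity can be run in nondeterministic polynomial
time, and in deterministic polynomial time if it is confluent.

We determine how far this extends to rewriting with binders. We prove both
statements for all left-linear, fully extended second-order systems. These
include the $\lambda$-calculus combined with arbitrary left-linear
algebraic rules. Term graphs are exponentially too large for this purpose,
and we replace them by compressed sequences of substitutions.

We also show that none of the three hypotheses can be dropped, unless
$\Ptime=\UP$. In particular, every language in $\UP$ is accepted by an
\emph{orthogonal} second-order system of polynomial runtime complexity.
Finally, reachability in a given number of steps is in $\NP$ under our
hypotheses, while one non-left-linear rule can make it $\PSPACE$-hard.
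\end{abstract}

\tableofcontents

\section{Introduction}

Over the last years, the complexity analysis of rewrite systems has been
extended from first-order to higher-order programs,
see for example~\cite{ADM15,BDL16,KV21}. The quantity analysed is usually the
\emph{runtime complexity}, the maximal number of steps from a function
applied to data of a given size. For first-order systems this number is
known to measure time. Avanzini and Moser~\cite{AM10} have shown that
polynomial runtime complexity yields a nondeterministic polynomial-time
implementation, and a deterministic one for confluent systems. No
restriction on the rules or the strategy is needed. Their proof represents
terms by graphs, which grow only polynomially along a derivation. With
binders this is no longer the case.

\begin{example}\label{ex:tree}
Consider the rules
\begin{align*}
 \m{tree}(N) &\to \m{iter}(N,\lambda x.\m{node}(x,x)) &
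 \m{iter}(\m0,\lambda x.Z(x)) &\to Z(\m{leaf})\\
 \m{iter}(\m s(N),\lambda x.Z(x)) &\to \m{iter}(N,\lambda x.Z(Z(x)))\,.
\end{align*}
The only maximal derivation from $\m{tree}(\m s^n(\m0))$ has $n+2$ steps. It
ends in the complete binary tree of depth $2^n$. This tree has doubly
exponential size, and every term graph for it has more than $2^n$ nodes.
\end{example}

So we ask whether a polynomial bound on the number of higher-order rewrite
steps still says something about computational complexity. Kop and
Vale~\cite{KV21}, who derive such bounds, leave this connection to future
work. The answer depends on the form of the rules. We work with Klop's
combinatory reduction systems, in which metavariables are of second order.
Such a system is \emph{local} if it is left-linear and fully extended. In
other words, matching tests neither the equality of two subterms nor the
absence of a variable. We establish the following results.
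\begin{itemize}
\item For every local system, all normal forms of a term are computable in
nondeterministic time polynomial in its size and its derivation length. Some
normal form is computable in deterministic polynomial time
(Theorem~\ref{t:sim}). The output is compressed, and the bounds do not depend on the
size of the normal form. Thus the theorem of Avanzini and Moser holds for
all local systems (Theorem~\ref{t:main}).
\item The deterministic statement fails without full extendedness, and it
fails without left-linearity, unless $\Ptime=\UP$. At third order both
statements fail, unless $\NP=\PSPACE$ (Theorem~\ref{t:sharp}).
\item Reachability within a given number of steps is in $\NP$ for every
local system. It is $\PSPACE$-hard for a system whose only non-local rule is
$\m{eq}(Y,Y)\to\m{true}$ (Theorem~\ref{t:reach}).
\end{itemize}
The second item may be surprising. There is an orthogonal
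system of polynomial runtime complexity whose efficient implementation would
yield a polynomial-time factoring algorithm.

Earlier invariance results concern first-order systems~\cite{AM10,LM09} or
particular strategies of the $\lambda$-calculus. Dal Lago and
Martini~\cite{LM09} treat weak reduction, Accattoli and Dal Lago~\cite{ADL16}
leftmost-outermost reduction, and Accattoli, Condoluci and Sacerdoti
Coen~\cite{ACS21} strong call-by-value. For $\beta$ alone, the deterministic part of our first
result follows from~\cite{ADL16}. The sharing used there is a form of term
graph, so it cannot handle Example~\ref{ex:tree}. Schmidt-Schau\ss~\cite{SS13}
implements first-order rewriting on terms compressed by linear tree
grammars. Our representation is related to \emph{non-linear} tree
grammars~\cite{BLM08,LM06} and to the use of functional programs as
compressed data~\cite{KMS12}. It treats binders by
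$\lambda$-lifting~\cite{J85}. We use two results on compressed words, due to
Hagenah~\cite{H00} and Lohrey~\cite{L11}.

\medskip
Section~\ref{s:prelim} fixes notation, and Section~\ref{s:codes} introduces
compressed terms. Section~\ref{s:adequacy} shows that it suffices to
contract redexes close to the topmost one. Section~\ref{s:impl} turns this
into an implementation. Section~\ref{s:beyond} contains the hardness
constructions, and Section~\ref{s:discussion} draws the consequences for
computational complexity.

\section{Preliminaries}\label{s:prelim}

We assume the basics of rewriting~\cite{Terese} and of complexity
theory~\cite{Papa}. Let $\FS$ be a finite signature. \emph{Terms} are given by
\[ t ::= x \mid \lambda x.t \mid f(t_1,\dots,t_k) \qquad (f\in\FS) \]
and are identified up to renaming of bound variables. Substitution avoids
capture. We write $|t|$ for the number of nodes of $t$. The body of an
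abstraction is its only child. The \emph{depth} of a position is its length,
and $p\le q$ means that $p$ is a prefix of $q$, that is, at or above $q$. Variables bound above
$p$ are free in the subterm $t|_p$.

\emph{Metaterms} may in addition contain subterms $Z(t_1,\dots,t_k)$, where
$Z$ is a \emph{metavariable} of arity $k$. A \emph{rule} $l\to r$ is a pair of
closed metaterms. The root of $l$ is in $\FS$, the arguments of each
metavariable in $l$ are distinct bound variables, and all metavariables of
$r$ occur in $l$. A \emph{valuation} $\sigma$ assigns to $Z$ a term
$\sigma(Z)$, its \emph{body}, with parameters $x_1,\dots,x_k$. It is applied by
$Z(\vec t\,)\sigma=\sigma(Z)[\vec x:=\vec t\sigma]$, again without capture. A
\emph{second-order system} $\RS$ is a finite set of rules~\cite{KOR93}. An
instance $l\sigma$ is a \emph{redex}, and $C[l\sigma]\to C[r\sigma]$ is a step.
Rewriting is closed under contexts and substitutions. A term is
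\emph{reducible} if it contains a redex. We write $s\to^!t$ if $s\to^*t$ and
$t$ is a normal form. A step is \emph{outermost} if there is no redex strictly
above it.

\begin{definition}
A rule is \emph{left-linear} if no metavariable occurs twice in its
left-hand side. It is \emph{fully extended} if each metavariable in its
left-hand side has all variables bound above it as arguments. A system is
\emph{local} if all its rules have both properties.
\end{definition}

The $\beta$-rule $\m{ap}(\lambda x.Z(x),Y)\to Z(Y)$ is local. So are all
left-linear first-order rules, which may mention $\m{ap}$, as the usual rules
for $\m{map}$, $\m{fold}$ and G\"odel's recursor do. The pattern
$\m f(\lambda x.Y)$ is not fully extended, as it requires that $x$ does not
occur. Left-linear systems without overlaps are \emph{orthogonal}. They are
confluent, whether or not they are fully extended~\cite{KOR93}.

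The roots of left-hand sides are the \emph{defined} symbols, and all other
symbols are \emph{constructors}. A \emph{value} is built from constructors
and variables, without abstraction. A \emph{basic} term is a defined symbol
applied to values. The \emph{derivation length} $\dl(s)$ is the supremum of the
lengths of derivations from $s$. The \emph{runtime complexity} of $\RS$ maps $n$
to the largest $\dl(s)$ for basic $s$ with $|s|\le n$.

A \emph{composition system} defines words by a list of equations $A=a$,
$A=BC$ and $A=B[i..j]$. Here $a$ is a letter or the empty word, $B$ and $C$ are
defined earlier, and $B[i..j]$ is a factor of $B$, with $i,j$ in binary. Without
equations of the third kind it is a \emph{straight-line program} (SLP).

\begin{theorem}[Hagenah~\cite{H00}, see also~\cite{L12}]\label{t:hagenah}
For a word defined by a composition system, an SLP can be computed in
polynomial time.
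\end{theorem}

\section{Compressed Terms}\label{s:codes}

In Sections~\ref{s:codes}--\ref{s:impl} we fix a local system $\RS$, and a
constant $c$ such that each side of each rule has fewer than $c$ nodes. The
number $\ell\ge1$ will be a bound on the length of derivations.

Let $\bot$ be a fresh constant. We obtain $\tp(t)$ from $t$ by replacing all
subterms at depth $c$ by $\bot$. As $\RS$ is local, $t$ is an instance of a
left-hand side $l$ if and only if $t$ agrees with $l$ at all positions that are
not at or below a metavariable. Hence:
\begin{quote}
(L)\quad Whether $t$ is an instance of $l$ depends only on $\tp(t)$, and is not
affected by replacing free variables by $\bot$.
\end{quote}
We write $\rd(t)$ for the least depth of a redex in $t$, with $\rd(t)=\infty$
for normal forms.

We first remove binders, by turning abstractions into new function symbols.

\begin{definition}
A \emph{code} is a first-order term over $\FS$, variables and \emph{closure
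symbols}. A closure symbol $K$ comes with a definition
$K(x_1,\dots,x_m)=\lambda y.M$, where $M$ is a code over earlier closure symbols
with variables among $x_1,\dots,x_m,y$. A code $e$ denotes a term $\den e$:
\[
\den x=x,\qquad \den{f(\vec e\,)}=f(\den{\vec e\,}),\qquad
\den{K(\vec e\,)}=(\lambda y.\den M)[\vec x:=\den{\vec e\,}]\,.
\]
Symbols of $\FS$ have \emph{rank} $0$, and the rank of $K$ is one more than that
of $M$. The rank of a code is the largest rank of its symbols, or $0$ if it is a variable.
\end{definition}

Each node of $\den e$ has an \emph{origin}, which is a node of $e$. A variable is
its own origin. The term $\den{g(\vec e\,)}$ arises from $\den{g(\vec x)}$ by
substituting the terms $\den{e_i}$. Nodes in the copies of $\den{e_i}$ keep their
origin, and all other nodes originate in $g$. Induction on $e$ gives the
following.

\begin{lemma}\label{l:origin}
We have $\den{e[\vec x:=\vec e\,]}=\den e[\vec x:=\den{\vec e\,}]$. In this term,
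the nodes of $\den e$ other than free variables have the same origin as in
$\den e$. \qed
\end{lemma}

Next we compress codes. An \emph{instruction} is a substitution $x\mapsto y$ or
$x\mapsto g(y_1,\dots,y_m)$, where $g$ is a function or closure symbol. A
\emph{program} $P$ is a word of instructions, and $eP$ is obtained by applying
them to $e$ from left to right. A \emph{compressed code} is a pair $(x,P)$,
standing for $xP$. All programs are kept in one growing composition system. They
may be exponentially long, but they mention only polynomially many variables.
Some variables are called \emph{names}, and the codes $xP$ that we manipulate
contain no other variables. The remaining variables are \emph{auxiliary}.

To locate redexes we use a small summary of a term. The \emph{weight} of a set
of positions is the pair consisting of its cardinality, truncated at $2$, and its
least depth, truncated at $c\ell+1$. The weight of a disjoint union is determined
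by the weights of the parts, and we denote this operation by $+$. Likewise we
write $\cdot$ for the operation that gives the weight of
$\{pq\mid p\in W,\ q\in W'\}$, when the positions in $W$ are pairwise parallel. The
\emph{shape} of a position $p$ in $t$ is $\tp(t|_p)$, with the variables bound above
$p$ replaced by $\bot$.

\begin{definition}
The \emph{summary} of a term $t$ consists of
\begin{enumerate}
\item the term $\tp(t)$;
\item for each variable $x$, the weight $o_x(t)$ of its free occurrences;
\item for each shape $\theta$, the weight $n_\theta(t)$ of the positions of shape
$\theta$ that are not occurrences of free variables.
\end{enumerate}
\end{definition}

Shapes have bounded size. So the size of a summary is polynomial in $\ell$ and the
number of variables in use. By (L), the summary yields the weight of the set of
redexes. In particular it tells whether $t$ is reducible, and gives
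$\min(\rd(t),c\ell+1)$.

\begin{lemma}\label{l:summary}
The summaries of $f(t_1,\dots,t_k)$, of $\lambda y.t$, and of $t\gamma$ for a
substitution $\gamma$ are computable in polynomial time from the summaries of the
terms $t_i$, $t$ and $x\gamma$.
\end{lemma}
\begin{proof}
In the first two cases we add one to all depths and account for the new root. For
$\lambda y.t$ we moreover replace $y$ by $\bot$ in all shapes of $t$, and count the
occurrences of $y$ as positions of shape $\bot$.

For $t\gamma$, note that $\tp(u\gamma)$ depends only on $\tp(u)$ and the terms
$\tp(x\gamma)$. A position of $t\gamma$ either is a position of $t$ other than a
free variable, or lies in a copy of some $x\gamma$. In the second case it has the
same shape as in $x\gamma$, since no variable is captured. Therefore
\begin{align}
 o_y(t\gamma)&=\sum_x o_x(t)\cdot o_y(x\gamma)\,,\notag\\
 n_\theta(t\gamma)&=\sum_{\theta'\,:\,\tp(\theta'\gamma)=\theta} n_{\theta'}(t)
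   \;+\;\sum_x o_x(t)\cdot n_\theta(x\gamma)\,.\label{eq:shape}
\end{align}
All sums have polynomially many terms.
\end{proof}

\begin{lemma}\label{l:ops}
Any sequence of $N$ of the following \emph{operations} on compressed codes can be
performed in time polynomial in $N+\ell$.
\begin{enumerate}
\item Create a name, or form $f(e_1,\dots,e_k)$ or $e[x_1:=e_1,\dots,x_m:=e_m]$.
\item \emph{Close} $e$ over a name $y$, that is, form a code for $\lambda y.\den e$.
\item Compute the summaries of all $\den{xQ}$, for a factor $Q$ of a stored program.
\item Find the root symbol and the arguments of a code.
\item \emph{Open} a code $K(\vec e\,)$, where $K(\vec x)=\lambda y.M$, that is, form
$M[\vec x:=\vec e,\,y:=y']$ for a fresh name $y'$.
\item \emph{Cut} a code $xP_1P_2$ at a variable $y$ of $xP_1$, that is, form $yP_2$ and
$xP_1(y\mapsto z)P_2$ for a fresh name $z$. The length of $P_1$ is given in binary.
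\end{enumerate}
Closing yields a code whose rank is one more than that of $e$. No other operation
yields a rank higher than those of its operands.
\end{lemma}
\begin{proof}
Let $V$ be the current set of names. Each operation creates $O(1)$ names, so
$|V|=O(N)$.

(1) Let $e=rP$ and $e_i=r_iP_i$. Take fresh auxiliary variables $z_1,\dots,z_m$ and
$v'$ for $v\in V$. Append the following to $P$. First rename each $x_i$ to $z_i$, and
every other $v\in V$ to $v'$. Then, for $i=1,\dots,m$, apply $z_i\mapsto r_i$, then
$P_i$, and then $v\mapsto v'$ for all $v\in V$. Finally apply $v'\mapsto v$ for all
$v\in V$. The program $P_i$ assigns no fresh variable, so it acts only on the
occurrences of $r_i$ just introduced. Thus we obtain the simultaneous substitution.
The code $f(e_1,\dots,e_k)$ is the special case $e=f(x_1,\dots,x_k)$.

(2) Let $\vec x$ list $V\setminus\{y\}$. Define a new symbol by
$K(\vec x)=\lambda y.e$, and return $K(\vec x)$. We store the summary of
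$\den{K(\vec x)}$, obtained from (3) and Lemma~\ref{l:summary}.

(3) Compute an SLP for $Q$ by Theorem~\ref{t:hagenah}. For each of its words $A$ and
all variables $x$, compute the summary of $\den{xA}$ bottom-up. This uses the stored
summaries and Lemmas~\ref{l:origin} and~\ref{l:summary}.

(4) Let the code be $xP$. By (3) we can test whether $xP_1$ is a variable, for a prefix
$P_1$ of $P$. If $xP$ is not a variable, binary search finds $P=P_1IP_2$ such that $xP_1$ is a
variable and $xP_1I=g(y_1,\dots,y_m)$. The root is $g$ and the arguments are the
codes $y_iP_2$.

Item (5) follows from (1) and (4), and (6) is immediate. Each operation adds $O(N)$
variables and $O(N^2)$ equations to the composition system. Each equation at most
doubles the length of the longest word, so all lengths have polynomially many bits.
The claim on ranks is clear from the constructions.
\end{proof}

\section{Adequacy of Shallow Steps}\label{s:adequacy}

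Lemma~\ref{l:ops} allows us to walk down a term for polynomially many levels. A redex,
however, may lie at exponential depth, below exponentially many binders. In this
section we show that such steps can wait until the part of the term above them has
become irrelevant.

\begin{lemma}\label{l:speed}
If $t\to t'$, then $\rd(t')\ge\rd(t)-c$.
\end{lemma}
\begin{proof}
Let the step be at depth $d\ge\rd(t)$. It changes no node of depth less than $d$. By
(L), a redex of $t'$ at depth at most $d-c$ is a redex of $t$ already.
\end{proof}

\begin{lemma}\label{l:shallow}
Let $t$ be reducible, $\dl(t)\le\ell$ and $t\to^!u$. Then $t\to t'\to^!u$ for some step
$t\to t'$ at depth less than $\rd(t)+c\ell$.
\end{lemma}
\begin{proof}
Let $t=t_0\to\dots\to t_m=u$, with steps at depths $d_1,\dots,d_m$, where $m\le\ell$.
Some $i$ satisfies $d_i<\rd(t)+c$, since otherwise the topmost redexes of $t$ would
survive by (L). As long as there is $j<i$ with $d_j<d_i+c$, replace $i$ by $j$. This
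happens at most $m-1$ times. In the end $d_i<\rd(t)+cm$, and all earlier steps have
depth at least $d_i+c$.

Write step $i$ as $C'[l\sigma']\to C'[r\sigma']$. By (L) we have $t=C[l\sigma]$, with
the hole at the same position. Each earlier step is parallel to this position, or at
or below a metavariable of $l$. Hence $C\to^*C'$, and $\sigma(Z)\to^*\sigma'(Z)$ for all
$Z$ in $l$. Closure under contexts and substitutions gives
$t\to C[r\sigma]\to^*C'[r\sigma']=t_i\to^!u$.
\end{proof}

\begin{definition}
A term $t$ is \emph{active} if $\rd(t)\le c\ell$, and \emph{quiet} if
$c\ell<\rd(t)<\infty$. The \emph{focus} of a quiet term is found as follows. Start at the
root. While the current subterm is quiet and has exactly one reducible child, move to
that child.
\end{definition}

The subterm at the focus is either active, or quiet with at least two reducible
children. In the second case its root is in $\FS$.

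\begin{lemma}\label{l:focus}
Let $t$ be quiet with focus $q$.
\begin{enumerate}
\item We have $p\le q$ if and only if all redexes of $t$ are at or below $p$ and
$\rd(t|_p)\ge c\ell$.
\item No term reached from $t$ in at most $\ell$ steps has a redex strictly above $q$.
If $t|_q$ is quiet, no such term has a redex at $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both sides hold for the root. For any other $p$, both say that each subterm strictly
above $p$ is quiet, and that its only reducible child is the one towards $p$.

(2) All subterms parallel to $q$ are normal forms, and those strictly above $q$ are quiet.
By Lemma~\ref{l:speed} a quiet term does not turn into a redex within $\ell$ steps. By
induction, all steps therefore take place at or below $q$, and the claim follows.
\end{proof}

Lemmas~\ref{l:shallow} and~\ref{l:focus}(2) together give the following.

\begin{theorem}[Adequacy]\label{t:adequacy}
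Suppose $\dl(t)\le\ell$.
\begin{enumerate}
\item If $t$ is active, its normal forms are those of the terms obtained from $t$ by one step
at depth less than $2c\ell$.
\item If $t$ is quiet with focus $q$, its normal forms are obtained by replacing $t|_q$ by
one of its normal forms. If $t|_q=f(t_1,\dots,t_k)$ is quiet, these are the terms
$f(u_1,\dots,u_k)$ with $t_i\to^!u_i$. \qed
\end{enumerate}
\end{theorem}

\section{Implementing Second-Order Rewriting Efficiently}\label{Complexity}\label{s:impl}

Theorem~\ref{t:adequacy} leaves two tasks: to perform a shallow step, and to reach the
focus. We measure both in operations of Lemma~\ref{l:ops}.

\begin{lemma}\label{l:step}
Given $e$, a rule and a position $p$ of depth less than $2c\ell$, we can decide with
$O(\ell)$ operations whether the rule applies to $\den e$ at $p$. If so, we can compute a
code for the reduct with $O(\ell)$ operations. Its rank exceeds that of $e$ by at most
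$2c\ell+c$.
\end{lemma}
\begin{proof}
Walk down to $p$, taking arguments and opening closures. By (L) the summary decides
whether the rule $l\to r$ applies. If it does, continue along $l$ in the same way. At
$Z(\vec x)$ we reach a code $M_Z$ for the body of $Z$. Its parameters are the fresh names
$\vec x\,'$ introduced when the binders of $\vec x$ were opened.

Now translate $r$ bottom-up. Bound variables of $r$ become fresh names, function symbols are
formed directly, and abstractions are closed. A subterm $Z(\vec t\,)$ becomes
$M_Z[\vec x\,':=\vec e\,]$, where $\vec e$ are the translations of $\vec t$. By
Lemma~\ref{l:origin} the result denotes the contractum. Finally walk back to the root,
restoring the function symbols and closing over the names opened on the way. We close at
most $2c\ell+c$ times.
\end{proof}

The focus may be exponentially deep. We reach it by binary search along the program, and
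open a closure only when the focus lies inside its definition.

\begin{lemma}\label{l:descent}
Let $e$ have rank at most $\rho$, and let $t=\den e$ be quiet with focus $q$. With
polynomially many operations in $\rho$ and the current size of the data, we can compute a
code of rank at most $\rho$ for $t|_q$. Only $O(\rho+1)$ of these operations create codes.
Given a code for any $u$ with $t|_q\to^*u$, a further $O(\rho+1)$ operations yield a code
for $t$ with $t|_q$ replaced by $u$.
\end{lemma}
\begin{proof}
Let $e=xP$. For $0\le\tau\le|P|$ write $P=P_\tau P'_\tau$, where $P_\tau$ has length $\tau$.
By Lemma~\ref{l:origin}, $t$ arises from $t_\tau=\den{xP_\tau}$ by substituting
$\den{yP'_\tau}$ for each variable $y$. Call $\tau$ \emph{early} if $t_\tau$ has a free
variable at some position $p\le q$.

We claim that $\tau$ is early if and only if some variable $y$ satisfies the following.
\begin{quote}
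It occurs exactly once in $t_\tau$, all redexes of $t$ are at or below this occurrence, and
$\rd(\den{yP'_\tau})\ge c\ell$.
\end{quote}
This is Lemma~\ref{l:focus}(1), apart from the uniqueness of the occurrence. But if $y$ occurs
at $p\le q$, then $\den{yP'_\tau}=t|_p$ is reducible, and a second occurrence would give a redex
parallel to $p$. The condition can be read off the summaries for $P_\tau$ and $P'_\tau$. Indeed,
omitting the summand for $y$ in~\eqref{eq:shape} counts the positions outside the occurrence
of $y$.

Clearly $0$ is early. The number $|P|$ is not, as a variable is a normal form. If $\tau+1$ is
early then so is $\tau$, since the free variables of $t_{\tau+1}$ lie at or below those of
$t_\tau$. So binary search finds the last early $\tau$, with its variable $y$ at a position
$p\le q$. The next instruction must have the form $y\mapsto g(\vec y)$. As $\tau+1$ is not early,
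the node $q$ lies in the substituted copy of $\den{g(\vec y)}$, and is not one of its free
variables. Thus the origin of $q$ is an occurrence of $g$. We cut $e$ at $y$ and obtain
\[
 e'=yP'_\tau=g(\vec e\,)\quad\text{with }\den{e'}=t|_p\,,\qquad C=xP_\tau(y\mapsto z)P'_\tau\,.
\]
The term $\den C$ is $t$ with the fresh name $z$ at $p$. Call this construction a \emph{jump}.

If $g\in\FS$ or $t|_p$ is active, then $p=q$ and we return $e'$. Otherwise $g$ is a closure symbol
with definition $\lambda w.M$, and $q$ is strictly below $p$. We open $e'$ and obtain a code $e''$
for the body of $t|_p$. If this body is active, it is $t|_q$ and we return $e''$. If not, it is
quiet and its focus is the same node $q$. We then repeat the construction with $e''$.

The node $q$ is a node of $\den M$. It is not an occurrence of a parameter of $g$, as shown above.
Nor is it an occurrence of $w$, since $t|_q$ is reducible. By Lemma~\ref{l:origin}, its origin in
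$e''$ is a symbol of $M$, whose rank is less than that of $g$. Hence there are at most $\rho+1$
jumps. Nothing is closed on the way down, so the rank does not increase.

To put back a reduct we undo these moves in reverse order. An opening is undone by closing over
its fresh name. A jump is undone by substituting for $z$ in $C$. This substitution is a plain
replacement. For $t|_p$ was itself substituted without capture, so neither it nor its reducts
contain a variable bound above $p$.
\end{proof}

The operations that create no code are queries for summaries. They leave the data unchanged, and
each takes polynomial time.

\begin{theorem}\label{t:sim}
Let $\RS$ be local. There are a deterministic and a nondeterministic Turing machine that take a
term $s$ and a number $\ell\ge1$, run in time polynomial in $|s|+\ell$, and satisfy the following.
\begin{enumerate}
\item If all outermost derivations from $s$ have length at most $\ell$, the deterministic machine
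outputs a compressed code for a normal form of $s$.
\item If $\dl(s)\le\ell$, the outputs of the nondeterministic machine are compressed codes that
denote exactly the normal forms of $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both machines build a code for $s$, of rank at most $|s|$, with $O(|s|)$ operations. They then call
the following procedure $\Norm(e)$ on it.
\begin{enumerate}
\item[(a)] If $\den e$ is a normal form, return $e$.
\item[(b)] If $\den e$ is active, perform a step at depth less than $2c\ell$ by Lemma~\ref{l:step},
and return the result of $\Norm$ on the reduct.
\item[(c)] If $\den e$ is quiet, descend to the focus by Lemma~\ref{l:descent}. If the subterm there
is active, call $\Norm$ on it. Otherwise \emph{branch}, that is, call $\Norm$ on each of its
arguments in turn. Put the results back in place and return.
\end{enumerate}
In (b) the nondeterministic machine guesses a position and a rule, and rejects if the rule does not
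apply. The deterministic machine contracts a redex of least depth. It finds one by walking down,
guided by the values of $\rd$ in the summaries.

The steps made in (b), taken in their contexts, form a derivation from $s$. We claim that it has
length at most $\ell$. Under hypothesis (2) this is clear. Under hypothesis (1), consider the moment
of the $j$-th step, for $j\le\ell+1$. Every position strictly above the subterm being treated carried
a quiet term when it was passed, and at most $\ell$ steps have been made since. By
Lemma~\ref{l:focus}(2) it does not carry a redex. So the first $\ell+1$ steps would all be outermost,
and the claim follows.

Between steps the subterms under consideration shrink, so $\Norm$ terminates. By
Lemma~\ref{l:focus}(2) again, every call returns a normal form of its argument. Under hypothesis (2)
every normal form can be returned. This follows from Theorem~\ref{t:adequacy}, by induction on the
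derivation length and then on the size.

It remains to bound the time. Each call on a reducible term leads to at least one step. Each
branching has at least two reducible arguments, so there are fewer than $\ell$ branchings. A call of
type (c) that does not branch is followed by a call of type (b). Hence there are $O(\ell)$ calls.

Results of $\Norm$ are never passed to $\Norm$. So the rank of an argument of $\Norm$ is raised only
in (b), and is at most
\[ \rho=|s|+\ell\,(2c\ell+c)\,. \]
By Lemmas~\ref{l:step} and~\ref{l:descent}, the whole run contains $O(\ell\rho)$ operations that
create codes, and polynomially many queries. Lemma~\ref{l:ops} gives a polynomial time bound. A clock
enforces it on inputs that violate the hypotheses, and on rejecting runs.
\end{proof}

The output can be used without expanding it. Its summary shows which symbols occur, and hence whether
it is a value. By Lemma~\ref{l:ops}, the term $t$ that it denotes can be written out in time polynomial
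in $|s|+\ell+|t|$.

\section{Beyond Local Systems}\label{s:beyond}

A few steps suffice to build an exponentially long list. A non-local rule then searches this list for
free, as part of matching. The difficulty is to make the outcome of the search visible at the root,
while keeping \emph{all} derivations short. We write $\cons$ and $\m{nil}$ for the list constructors.

\subsection{An Orthogonal System}

Let $\varphi$ be a CNF with variables $1,\dots,m$ and clauses $1,\dots,k$, where $m,k\ge1$ and no clause
contains complementary literals. We encode it as a list $\ulcorner\varphi\urcorner$ of $m$ columns, each a list of length $k$. Entry
$i$ of column $j$ is $b\in\{\m0,\m1\}$ if setting variable $j$ to $b$ satisfies clause $i$. If there is
no such $b$, the entry is $\ast$. Let $\RS_{\m{sat}}$ be the following system.
{\small
\begin{alignat*}{2}
1\colon&\;& \m{start}(\lambda x.x,\,C\cons S)&\to\m{loop}(C\cons S,\ \lambda zgh.\,\m{cell}(g,\\
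 &&&\qquad\quad\lambda uy.\,\m{ap}(h,\lambda w.\m{cut}(u,w),\m{fill}(z,y,C))))\\
2\colon&& \m{fill}(U,Y,E\cons C)&\to Y\cons\m{fill}(U,Y,C)\\
3\colon&& \m{fill}(U,Y,\m{nil})&\to\m{nil}\\
4\colon&& \m{loop}(C\cons S,\lambda zgh.B(g,h))&\to\m{loop}(S,\lambda zgh.B(g,\m{fst}(z,C,h,\lambda h'.B(g,h'))))\\
5\colon&& \m{ap}(\m{fst}(U,C,H,\lambda h.B(h)),\lambda w.D(w),A)&\to B(\m{snd}(U,C,H,\lambda w.D(w),A))\\
6\colon&& \m{ap}(\m{snd}(U,C,H,\lambda w.D(w),A),\lambda w.D'(w),A')&\to\m{ap}(H,\lambda w.D(D'(w)),\m{join}(U,C,A,A'))\\
7\colon&& \m{join}(U,\m0\cons C,Y\cons A,Y'\cons A')&\to Y'\cons\m{join}(U,C,A,A')\\
8\colon&& \m{join}(U,\m1\cons C,Y\cons A,Y'\cons A')&\to Y\cons\m{join}(U,C,A,A')\\
9\colon&& \m{join}(U,\ast\cons C,Y\cons A,Y'\cons A')&\to\m{pair}(Y,Y')\cons\m{join}(U,C,A,A')\\
10\colon&& \m{join}(U,\m{nil},\m{nil},\m{nil})&\to\m{nil}\\
11\colon&& \m{loop}(\m{nil},\lambda zgh.B(g,h))&\to\m{test}(\lambda v.B(\m{on},\m{last}(v)))\\
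12\colon&& \m{ap}(\m{last}(Y),\lambda w.D(w),A)&\to\m{pair}(D(Y),A)\\
13\colon&& \m{cell}(\m{on},\lambda uy.Z(u))&\to Z(\m{on})\\
14\colon&& \m{cut}(\m{on},Y)&\to\m{nil}\\
15\colon&& \m{test}(\lambda v.Y)&\to\m{true}
\end{alignat*}}%
The left-hand sides are linear, pairwise non-unifiable, and have no defined symbol below the root. So
$\RS_{\m{sat}}$ is orthogonal. Rules 4, 11, 13 and 15 are not fully extended. Rules 4 and 11 wait for
$z$ to disappear, rule 13 for $y$, and rule 15 for $v$.

\begin{lemma}\label{l:sat}
Suppose $\varphi$ has at most one satisfying assignment. Then all derivations from
$\m{start}(\lambda x.x,\ulcorner\varphi\urcorner)$ have length $O(mk)$. The normal form is $\m{true}$ if and only if
$\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
We show that for $j=0,\dots,m$ the derivation reaches $\m{loop}(S_j,\lambda zgh.B_j)$, and that until then
every term has exactly one redex. Here $S_j$ lists the last $m-j$ columns, and
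\begin{align*}
 B_j&=\m{cell}(g,\lambda u_1y_1.\cdots\m{cell}(g,\lambda u_Ny_N.\,
       \m{ap}(h,\lambda w.D_j,A_1\cons\cdots\cons A_k\cons\m{nil}))\cdots)\,,\\
 D_j&=\m{cut}(u_1,\cdots\m{cut}(u_N,w)\cdots)\,.
\end{align*}
The $N=2^j$ cells correspond to the assignments $\alpha$ to the first $j$ variables. Each $A_i$ is built from
$\m{pair}$ and the variables $y_\alpha$. It contains $y_\alpha$ if and only if $\alpha$ does not satisfy clause
$i$. Note that $B_j$ is a normal form, since $g$, $h$ and the $u_\alpha$ are variables.

For $j=0$ we apply rule 1 and then rules 2 and 3. Meanwhile $z$ occurs below $\m{fill}$, which blocks the
root. For $j<m$, the only redex of $\m{loop}(S_j,\lambda zgh.B_j)$ is the root, and rule 4 applies. As $h$ occurs once in $B_j$, this creates one redex,
at the bottom of $B_j$. Rule 5 places a second copy of $B_j$ there. At the bottom of that copy, rule 6 composes
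the two chains of $\m{cut}$ symbols, and rules 7--10 join the two lists. Let the first copy give value $\m0$ to
variable $j+1$, and the second copy value $\m1$. Then rules 7 and 8 discard exactly the variables of those
assignments that now satisfy the clause. The variable $z$ blocks the root until rule 10 erases it. So we
reach $\m{loop}(S_{j+1},\lambda zgh.B_{j+1})$ in $k+4$ steps.

After stage $m$, rule 11 gives $\m{test}(\lambda v.B_m[g:=\m{on},h:=\m{last}(v)])$. The cell of $\alpha$ is now
a redex if and only if $y_\alpha$ occurs in no $A_i$, that is, if and only if $\alpha$ satisfies $\varphi$.
Rules 12--14 neither erase a variable $y_\alpha$ nor duplicate a subterm other than $\m{on}$. Hence each of the
rules 12--15 is applied at most once.

If $\varphi$ is unsatisfiable, only rule 12 applies. It moves $v$ to the end of the chain of $\m{cut}$ symbols,
where it blocks rule 15. If $\alpha$ satisfies $\varphi$, rule 13 replaces $u_\alpha$ by $\m{on}$, and rule 14
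removes the end of the chain. After rules 12--14 have been applied, $v$ has disappeared, and rule 15 yields
$\m{true}$.
\end{proof}

\subsection{A Fully Extended System}

Next we use equality tests. We start from \textsc{Subset Sum}, a standard source of hardness for compressed
words~\cite{L12}. Let $\RS_{\m{sum}}$ be the following fully extended system.
{\small
\begin{align*}
 \m{start}(\lambda x.x,I)&\to\m{run}(I,\lambda x.x,\lambda xyv.\m{cell}(x,y,v))\\
 \m{run}(\m{dbl}\cons I,\lambda x.G(x),Y)&\to\m{run}(I,\lambda x.G(G(x)),Y)\\
 \m{run}(\m{inc}\cons I,\lambda x.G(x),Y)&\to\m{run}(I,\lambda x.\m s(G(x)),Y)\\
 \m{run}(\m{put}\cons I,\lambda x.G(x),\lambda xyv.L(x,y,v))&\to\m{run}(I,\lambda x.x,\lambda xyv.L(x,y,L(G(x),y,v)))\\
 \m{run}(\m{nil},\lambda x.G(x),\lambda xyv.L(x,y,v))&\to\m{eq}(L(\m0,G(\m0),\m0),\,L(\m0,G(\m0),\m s(\m0)))\\
 \m{cell}(Y,Y,Z)\to\m{nil}\qquad\qquad\m{eq}(Y,Y)&\to\m{true}
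\end{align*}}%
A number $a$ is produced from $0$ by $O(\log(a+2))$ doublings and increments. We encode an instance
$(a_1,\dots,a_m;b)$ by the list $I$ of these commands for $a_1,\dots,a_m,b$, with $\m{put}$ after those for
each $a_j$.

\begin{lemma}\label{l:sum}
Suppose at most one subset of the indices yields the sum $b$. Then all derivations from $\m{start}(\lambda x.x,I)$
have length $O(|I|)$ and the normal form is unique. It is $\m{true}$ if and only if such a subset exists.
\end{lemma}
\begin{proof}
The second argument of $\m{run}$ is $\lambda x.\m s^a(x)$, where $a$ is the number built so far. After the
$j$-th $\m{put}$, the body of the third argument is a chain of $2^j$ nested cells ending in $v$. It has one cell
$\m{cell}(\m s^d(x),y,\cdot)$ for each subset of $\{1,\dots,j\}$, where $d$ is the corresponding sum. None of
these cells is a redex, so all steps are at the root until $\m{eq}$ appears.

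The arguments of $\m{eq}$ are two chains with cells $\m{cell}(\m s^d(\m0),\m s^b(\m0),\cdot)$. They differ only
at their ends. If there is no solution, the term is a normal form. Otherwise each chain has one redex, at the
same position. The chains become equal exactly when both redexes have been contracted, and one more step gives
$\m{true}$.
\end{proof}

\subsection{A Third-Order System}

In the higher-order rewrite systems of Mayr and Nipkow~\cite{MN98}, terms are simply typed and every step is
followed by $\beta$-normalisation. Left-linearity and full extendedness are defined as before. It is well known that
$\beta$-normalisation at low orders evaluates quantified Boolean formulas~\cite{S01}. We only need to check that a
fixed system can exploit this with short derivations.

\begin{lemma}\label{l:qbf}
There is an orthogonal, fully extended higher-order system with metavariables of order at most three and linear
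runtime complexity, such that $\m{main}(F)$ rewrites to the truth value of the closed quantified Boolean formula $F$.
\end{lemma}
\begin{proof}
Formulas are values of the base type $o$, built from $\m{nand}$, $\m{all}$ and unary de Bruijn indices. Let
$\mathbb B=o\to o\to o$, $\mathbf t=\lambda ab.a$ and $\mathbf f=\lambda ab.b$. We use constructors
$\m{push}\colon\mathbb B\to o\to o$ and $\m{done}\colon\mathbb B\to o$, and metavariables $X,Y\colon\mathbb B$ and
$Z\colon\mathbb B\to\mathbb B$. With $\eta$-expansions suppressed, the rules are
{\small
\begin{align*}
 \m{main}(F)&\to\m{out}(\m{ev}(F,\m{nil})) &
 \m{out}(\m{done}(X))&\to X\,\m{true}\,\m{false}\\
 \m{ev}(\m0,\m{push}(X,E))&\to\m{done}(X) &
 \m{ev}(\m s(I),\m{push}(X,E))&\to\m{ev}(I,E)\\
 \m{ev}(\m{nand}(F,G),E)&\to\m{nd}(\m{ev}(F,E),\m{ev}(G,E)) &
 \m{nd}(\m{done}(X),\m{done}(Y))&\to\m{done}(\lambda ab.X(Yba)a)\\
 \m{ev}(\m{all}(F),E)&\to\m{fa}(\lambda x.\m{ev}(F,\m{push}(x,E))) &
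 \m{fa}(\lambda x.\m{done}(Zx))&\to\m{done}(\lambda ab.Z\mathbf t(Z\mathbf fab)b)\,.
\end{align*}}%
In derivations from basic terms, environments and arguments of $\m{done}$ contain no defined symbol. So no redex is
duplicated, and each node of $F$ causes at most two steps. By induction on $F$, the term $\m{ev}(F,E)$ rewrites to
some $\m{done}(t)$, provided $E$ has an entry for each free index of $F$. When $\mathbf t$ or $\mathbf f$ is substituted for each variable in $E$, the term $t$
$\beta$-reduces to the corresponding truth value of $F$.
\end{proof}

\subsection{Short Derivations}

So far we have bounded the length of \emph{all} derivations. One may also ask whether a \emph{single} short derivation
can be certified efficiently. \emph{Bounded reachability} for $\RS$ is the problem to decide, given terms $s,t$ and $n$
in unary, whether $s$ rewrites to $t$ in at most $n$ steps. For first-order systems it is in $\NP$, by the simulation
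in~\cite{AM10}.

We use the following theorem of Lohrey~\cite{L11}. There are an alphabet $\Sigma$ and a regular language
$L\subseteq(\Sigma\times\Sigma)^*$ for which this problem is $\PSPACE$-complete: given SLPs for words
$a=a_1\cdots a_H$ and $b=b_1\cdots b_H$, is $a\otimes b=(a_1,b_1)\cdots(a_H,b_H)$ in $L$?

\begin{theorem}\label{t:reach}
Bounded reachability is in $\NP$ for every local system. It is $\PSPACE$-hard for some system whose only non-local rule is
$\m{eq}(Y,Y)\to\m{true}$.
\end{theorem}
\begin{proof}
Let $\RS$ be local. Write $u'\sqsubseteq u$ if $u'$ arises from $u$ by replacing subterms by $\bot$, and $\|u\|$ for
the number of nodes other than $\bot$. By locality, $u'\sqsubseteq u$ and $u'\to v'$ imply $u\to v$ for some
$v\sqsupseteq v'$. We claim the following converse.
\begin{quote}
If $u\to v\sqsupseteq v'$, there is $u'\sqsubseteq u$ with $\|u'\|\le\|v'\|+2c$ that rewrites in at most one step to a
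term $v''\sqsupseteq v'$.
\end{quote}
Let $u=C[l\sigma]$ and $v=C[r\sigma]$. If $v'$ retains no node of $r\sigma$, take $u'=v'$. Otherwise $v'=C'[w]$ with
$w\sqsubseteq r\sigma$. A node of $r\sigma$ is located by a walk through $r$ and the bodies $\sigma(Z)$. At $Z(\vec t\,)$ the
walk jumps to the root of $\sigma(Z)$, and at the $i$-th parameter it jumps back to $t_i$. Let $\sigma'$ retain only the
nodes visited while locating the nodes of $w$ other than $\bot$. Then $w\sqsubseteq r\sigma'$. Passing from a node of $w$
to a child takes one edge followed by jumps, and jumps end at roots of bodies or at nodes of $r$. So $\sigma'$ retains at
most $\|w\|+c$ nodes. As $l$ is linear, $u'=C'[l\sigma']$ proves the claim.

Apply the claim backwards along a derivation from $s$ to $t$ of length $m\le n$. We get terms $u_0\sqsubseteq s$,
$u_1,\dots,u_m=t$ of size $O(|t|+n)$. Each $u_i$ rewrites in at most one step to a term $\sqsupseteq u_{i+1}$. Such a
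sequence can be guessed and checked in polynomial time, because one step of a fixed system increases size only
polynomially. Conversely it yields a derivation of length at most $m$ from $s$ to a term $\sqsupseteq t$, which must be $t$.

For hardness, fix a deterministic automaton for $L$. Let its states be $1,\dots,k$ with $k\ge2$, its initial state $1$, and its
transition function $\delta$. We may assume $|\Sigma|\ge2$. A \emph{tuple} is a term
$\lambda x_1\cdots x_k.\m{tup}(T_1,\dots,T_k)$, where the $T_i$ are complete $|\Sigma|$-ary trees of equal depth, with
inner nodes $\m{node}$ and leaves among the $x_i$. We read their paths as words over $\Sigma$. For words $a$ and $b$ define
tuples $A(a)$ and $B(b)$ of depth $|a|$ and $|b|$.
\begin{itemize}
\item In $A(a)$, the leaf of $T_i$ at path $p$ is $x_{\delta(i,a\otimes p)}$.
\item In $B(b)$, the leaf of $T_1$ at path $b$ is $x_1$, and all other leaves are $x_2$.
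\end{itemize}
In both cases, concatenation of words corresponds to substituting the trees of the second tuple for the variables of the
first. Write $[\vec Y]$ for the pattern $\lambda\vec x.\m{tup}(Y_1(\vec x),\dots,Y_k(\vec x))$, and $\vec Z(\vec x)$ for
$Z_1(\vec x),\dots,Z_k(\vec x)$. The rules are
\begin{align*}
 \m{comp}([\vec Y],[\vec Z],\lambda v.W(v))&\to W\bigl(\lambda\vec x.\m{tup}(Y_1(\vec Z(\vec x)),\dots,Y_k(\vec Z(\vec x)))\bigr)\\
 \m{go}([\vec Y],X)&\to\m{cmp}(\lambda y.Y_1(e_1,\dots,e_k),X)\\
 \m{cmp}(\lambda y.U(y),[\vec Z])&\to\m{eq}\bigl(Z_1(U(\m{old}),\dots,U(\m{old})),\,Z_1(V,\dots,V)\bigr)\\
 \m{old}\to\m{new}\qquad\m{eq}(Y,Y)&\to\m{true}\,.
\end{align*}
Here $e_i$ is $\m{old}$ if $i$ is a final state and $y$ otherwise, and $V$ abbreviates $Z_1(\m{new},\m{old},\dots,\m{old})$.

Given the two SLPs, with $N$ concatenations in total, let $s$ consist of $N$ nested applications of $\m{comp}$ around
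$\m{go}(v_a,v_b)$. Each application binds a variable to the composition of two earlier variables or tuples of letters. Thus $v_a$ and $v_b$
are eventually replaced by $A(a)$ and $B(b)$, in whatever order the steps are made. Put $t=\m{true}$ and $n=N+4$. We may
assume $|\Sigma|^H>n$, as otherwise the instance can be solved directly.

Both arguments of $\m{eq}$ are complete trees of depth $2H$. They consist of $|\Sigma|^H$ copies of $U(\m{old})$ and of $V$,
respectively. The tree $V$ has $\m{new}$ at $b$ and $\m{old}$ at all other leaves. If $a\otimes b\in L$, then after the
$\m{go}$-step the leaf of $U$ at $b$ is $\m{old}$. We rewrite it to $\m{new}$ before the $\m{cmp}$-step. Then
$U(\m{old})=V$, and we reach $\m{true}$ in $n$ steps altogether. If $a\otimes b\notin L$, this leaf is $y$. After the
$\m{cmp}$-step, each copy of $U(\m{old})$ then has $\m{old}$ where $V$ has $\m{new}$. Each copy needs a step of its own, so
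more than $n$ steps are required.
\end{proof}

\section{Discussion}\label{s:discussion}

We now state the consequences for implicit computational complexity. Words are encoded as lists of constants.

\begin{definition}
Let $\m{main}$ be a defined symbol of $\RS$. The system \emph{computes} the relation of all pairs of values $(v,u)$ with
$\m{main}(v)\to^!u$. It \emph{accepts} the language of all words $w$ with $\m{main}(w)\to^!\m{true}$.
\end{definition}

We need the usual simulation of Turing machines. States become defined symbols, tapes become lists, and transitions become
left-linear rules, applied at the root only. The system is orthogonal if the machine is deterministic. We let it begin by
scanning its input, so that it gets stuck on values that are not words. We also give each state symbol an extra argument,
which the rules require to be $\lambda x.x$. Then basic terms headed by state symbols are normal forms. So a
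polynomial-time machine yields a local system of polynomial runtime complexity.

\begin{theorem}\label{t:main}
Let $\RS$ be a local second-order system of polynomial runtime complexity. The relation computed by $\RS$ is computable in
nondeterministic polynomial time, with results in compressed form. If basic terms have unique normal forms, in particular if
$\RS$ is confluent, it is computable in deterministic polynomial time. Results of polynomial size can be written out within
these bounds.
\end{theorem}
\begin{proof}
On input $v$, apply Theorem~\ref{t:sim} to $\m{main}(v)$, with $\ell$ given by the polynomial bound. Reject unless the
summary shows that the result is a value.
\end{proof}

\begin{corollary}
The local systems of polynomial runtime complexity accept exactly the languages in $\NP$. The confluent ones among them accept
exactly the languages in $\Ptime$. \qed
\end{corollary}

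Recall that $\UP$ is the class of languages accepted in nondeterministic polynomial time with at most one accepting run. The
equality $\Ptime=\UP$ would rule out one-way functions~\cite{GS88}, and would put factoring in polynomial time~\cite{FK92}.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item Every language in $\UP$ is accepted by an orthogonal second-order system of polynomial runtime complexity.
\item Every language in $\UP$ is accepted by a fully extended second-order system of polynomial runtime complexity in which
basic terms have unique normal forms.
\item Some $\PSPACE$-complete language is accepted by an orthogonal, fully extended third-order system of polynomial runtime
complexity.
\end{enumerate}
\end{theorem}
\begin{proof}
The textbook reductions from nondeterministic machines to satisfiability, and from there to \textsc{Subset Sum}, can be made
to preserve the number of solutions. So a language in $\UP$ reduces in polynomial time to instances that satisfy the
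hypothesis of Lemma~\ref{l:sat}, or that of Lemma~\ref{l:sum}. We simulate the reduction as above, and end the simulation
with a step to $\m{start}(\lambda x.x,I)$, where $I$ is the encoded instance. Adding $\RS_{\m{sat}}$ or $\RS_{\m{sum}}$ gives a
system that accepts the language. In the first case it is orthogonal, and in the second it is fully extended.

The two lemmas cover the basic terms headed by $\m{main}$. Those headed by $\m{fill}$, $\m{join}$, $\m{cut}$, $\m{eq}$, or the
symbol $\m{cell}$ of $\RS_{\m{sum}}$ have a single maximal derivation, of at most linear length. All other basic terms are normal
forms, since their rules require an abstraction. This proves (1) and (2). For (3), use Lemma~\ref{l:qbf}, preceded in the same
way by a machine that parses the input word into a formula.
\end{proof}

Hence, unless $\Ptime=\UP$, the deterministic part of Theorem~\ref{t:main} needs full extendedness, left-linearity and the
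restriction to second order. At first order, by contrast, left-linearity is not needed~\cite{AM10}.

Two questions remain open. The first is whether the \emph{nondeterministic} part of Theorem~\ref{t:main} holds for all
second-order systems. Theorem~\ref{t:reach} does not settle it, since the system used there also has very long derivations. A
non-left-linear rule can compare two trees given by non-linear grammars, and for this problem we know of no published upper bound
better than $\PSPACE$~\cite{BLM08}. The second is whether a polynomial bound on \emph{innermost} derivations suffices for a
deterministic implementation of local systems. Our proof postpones deep steps, which may duplicate them, and so does not apply
to that measure.

\end{document}
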